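\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{On the Closed String Running of Hypercharge in Local IIB GUTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local GUTs broken by a globally trivial hypercharge flux have been argued to unify, as seen from low energies, at the winding scale $RM_s$. We show that this threshold is the zero momentum limit of a running that takes place below the string scale, and we compute the running at one loop in the geometric regime. Hypercharge mixes with the Kaluza-Klein tower of the RR four-form. Between the bulk and brane Kaluza-Klein scales its beta function coefficient rises by $6n$, where $n$ is an intersection number of the flux. For the MSSM unifying at $RM_s$ it rises from 11 to 23. In a throat warped by D3-branes the closed string threshold is independent of the warp factor, but it is carried by a $Z'$ that is parametrically lighter than the infrared scale. Electroweak data then require that scale to lie well above 1 TeV.
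\end{abstract}

\maketitle

\section{Introduction}

Extrapolated with the MSSM spectrum, the three gauge couplings meet near $2\times 10^{16}$ GeV. To turn this number into masses of actual states, a string model must supply its threshold corrections. It must also say over what range of energies the extrapolation describes the true couplings.

In IIB/F-theory the GUT group can live on a small del Pezzo surface and be broken by hypercharge flux on a cycle that is trivial in the bulk \cite{BHV,DW,BBGW}. Conlon and Palti \cite{CP} argued that such models appear to unify at the string scale $M_s$ multiplied by the bulk radius in string units. They used the Kaplunovsky-Louis formula \cite{KL}, with support from orbifold calculations \cite{orb}, and interpreted the effect as a $C_2$ tadpole. They also suggested that a warped throat could combine a TeV string scale with high scale unification, but left open the size of the corrections from the throat.

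Later analyses treat the effect as a constant, namely as the cutoff in the Kaluza-Klein thresholds of Donagi and Wijnholt \cite{DW,DMS,HU}. Hebecker and Unwin \cite{HU} note that the double trace part of the eight-dimensional divergence signals closed string exchange, and that the role of the enhanced cutoff has not been fully clarified. Closed string exchange is also the known origin of kinetic mixing between brane $U(1)$s, which has been computed at zero momentum in supergravity \cite{Abel} and for local orbifolds \cite{BCW}. The mixing with massless RR photons is treated in \cite{MRZ,Photino}. Logarithms from tree level propagation in two transverse dimensions are familiar from \cite{codim2}.

In this paper we compute the momentum dependence of the couplings below the Kaluza-Klein scale $M$ of the GUT brane. We follow the combination
\be
\label{Delta}
\Delta(p)=g_Y^{-2}(p)-g_2^{-2}(p)-\tfrac23\, g_3^{-2}(p),
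\ee
which must vanish wherever the couplings unify and which receives no tree level flux corrections \cite{Blum}. For a bulk of radius $R$ we find
\be
\label{main}
16\pi^2\Delta=b\ln\frac{M^2}{p^2}+6n\ln\frac{M^2}{p^2+R^{-2}}+O(1),
\ee
uniformly for $0<p\le M$. Here $b=b_Y-b_2-\frac23 b_3$ comes from the massless spectrum and equals 12 in the MSSM. The number $n$, defined in (\ref{ndef}), is minus the self-intersection of the flux. For $p\ll 1/R$ and $n=2$ this reproduces the scale of \cite{CP}. The new content is the behaviour above $1/R$, the spectrum of vectors responsible for it, and the corresponding result (\ref{mainwarp}) in a warped throat.

We work in perturbative IIB, at annulus order in $g_s$ and at leading order in $\alpha'$. Throughout, $O(1)$ means bounded in $p$ and $R$ at fixed local data.

\section{Local GUTs and effective couplings}

Consider an O3/O7 orientifold of a Calabi-Yau $X$ with involution $\sigma$, and set $2\pi\sqrt{\alpha'}=1$. Five D7-branes wrap a del Pezzo surface $D$ of size $a=1/M$, and $R\gg a$ is the bulk radius, regarded as a length. We assume that charged states are either massless or have masses at least of order $M$. The hypercharge generator and the internal flux are
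\bea
T_Y&=&\mathrm{diag}(-\tfrac13,-\tfrac13,-\tfrac13,\tfrac12,\tfrac12),\nonumber\\
\mc F/2\pi&=&c_0\,\mathbf{1}+c\;\mathrm{diag}(0,0,0,1,1),
\eea
so that $\tr(T_Y\mc F)=2\pi c$.

Let $j$ be the four-form current $c\wedge\delta_D$ plus its orientifold image. Hypercharge is massless when $j$ is exact \cite{Buican,DW,MPW}, which we assume. We work on $B=X/\sigma$, using invariant forms and halving integrals over $X$. The surface $D$ is either far from its image or mapped to itself, and we define
\be
\label{ndef}
n=\begin{cases}-\int_D c^2, & D\cap\sigma D=\emptyset,\\[2pt]
-\frac12\int_D(c+\sigma^*c)^2, & \sigma D=D.\end{cases}
\ee
In the second case $c$ will stand for $c+\sigma^*c$, and the two cases can then be treated together. We take $n>0$. Exactness of $j$ implies $c\cdot K_D=0$.

The coupling $g_a(p)$ is the coefficient of the kinetic term at Euclidean momentum $p$ in the background field action, with the closed strings integrated out. At annulus order it receives contributions from loops of brane fields, from tree level closed string exchange and from local counterterms.

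In a disk, M\"obius or planar annulus diagram both gauge insertions lie on one boundary. The Chan-Paton factor is then $\tr(T_a^2\mc O)$ with $\mc O=\mathrm{diag}(o_3,o_3,o_3,o_2,o_2)$. For $U(1)_Y$, $SU(2)$ and $SU(3)$ it equals $o_3/3+o_2/2$, $o_2/2$ and $o_3/2$, so it cancels in (\ref{Delta}). In particular the $C_2$ tadpole of \cite{CP} drops out of $\Delta$. Tadpoles do shift the individual couplings. However the closed string in a tadpole carries no momentum, so they cause no running.

The remaining diagram is the non-planar annulus, with one insertion on each boundary. It exists only for hypercharge, and its closed string carries the momentum $p$. Each boundary is a vertex linear in the hypercharge field strength $F$ and proportional to $\tr(T_Y\mc F^k)$. The term $k=0$ vanishes, and terms with $k\ge2$ are of higher order in $\alpha'/a^2$. For $k=1$, worldsheet parity forbids a coupling to $B_2$ or $C_2$. The metric and dilaton couple to quadratic expressions that contain no cross term between $F_{\mu\nu}$ and $\mc F_{mn}$. Only the Chern-Simons coupling to $C_4$ is left, and the Euclidean action is
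\be
\label{action}
S=\pi\|dC_4\|^2+i\int C_4\wedge F\wedge j .
\ee
Here we use the fact that the parity even exchange of the self-dual field equals that of an unconstrained field with the standard RR normalisation, as it does for parallel D3-branes.

The coupling in (\ref{action}) is the Green-Schwarz term. Exactness of $j$ removes it for the zero modes of $C_4$, but not for the massive modes. Integrating out $C_4$ gives $\frac1{4\pi}\langle F\wedge j,\Box_{10}^{-1}F\wedge j\rangle$. Comparing with $\|F\|^2/2g_Y^2$, and writing $s=p^2$, we find that $g_Y^{-2}$ is shifted by $Q(s)/2\pi$, where
\be
\label{Q}
Q(s)=\langle j,(\Box+s)^{-1}j\rangle=\sum_k\frac{j_k^2}{s+m_k^2}.
\ee
The operator $\Box$ is the Hodge Laplacian of $B$, and $j_k$ are the components of $j$ along its exact eigenforms. Each term describes a massive vector whose kinetic mixing $\chi_k$ with hypercharge is given by
\be
\label{chi}
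\chi_k^2=\frac{g_Y^2}{2\pi}\,\frac{j_k^2}{m_k^2}.
\ee

The sum (\ref{Q}) diverges at the brane, and we regulate it by smearing $j$ over a string length. The divergence provides a check of the normalisation. Near the brane the solution of $dH=j$ is $H=\theta\wedge c$, with $\theta$ the angular form of unit period. Its squared norm outside a distance $\epsilon$ is $-\frac{n}{2\pi}\ln\epsilon$ plus a finite part, so $16\pi^2\Delta$ contains $-2n\ln\epsilon^2$. For $D\cap\sigma D=\emptyset$ and $n=2$, the eight-dimensional loop gives $(\frac{25}{3},3,2)\ln\Lambda^2$ for the three quantities $16\pi^2/g_a^2$ \cite{DW,HU}. This contributes $4\ln\Lambda^2$ to $16\pi^2\Delta$. Open-closed duality sets $\epsilon\sim\alpha'\Lambda$, and the two divergences cancel.

For $p\ll M$ we therefore have
\be
\label{couplings}
\frac{16\pi^2}{g_a^2(p)}=k_a+b_a\ln\frac{M^2}{p^2}+8\pi\,\delta_{aY}\,Q(p^2),
\ee
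where the $k_a$ are independent of $p$ up to corrections of order $p^2/M^2$. The combination $k_Y-k_2-\frac23k_3$ involves only massive strings with both ends on the GUT stack or its image. It is fixed by local data, and so is $O(1)$.

\section{The closed string tower}

We take $D$ to admit a K\"ahler-Einstein metric, which excludes only $dP_1$ and $dP_2$. The Calabi-Yau cone over $D$ has the metric
\be
g_C=dr^2+r^2(\eta^2+ds_D^2),\qquad d\eta=2J_D,
\ee
where $\mathrm{Ric}_D=6\,ds_D^2$ and $\eta=\frac{2\pi}{3}\theta$. In this section we measure lengths in units of $a$ and write $\bar r=\max(r,1)$. By a local model we mean a family with $R\to\infty$ such that, for some fixed $C$ and $\nu>0$, the following hold.
\begin{enumerate}
\item[(i)] The total space of $K_D$ carries a complete metric $g_0$ with $|g_0-g_C|\le Cr^{-\nu}$ for $r\ge1$. The compact core $r\le1$ contains $D$ and the support of $j$.
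\item[(ii)] The region $U=\{r\le R\}$ is part of $B$, and the metric $g$ of $B$ obeys $|g-g_0|\le C(\bar r/R)^\nu$ there. The metrics $g$, $g_0$ and, for $r\geq1$, $g_C$ are uniformly comparable.
\item[(iii)] Outside $U$ the metric $g/R^2$ is uniformly comparable to a fixed metric.
\end{enumerate}
This is the behaviour expected when a del Pezzo singularity is slightly resolved, and it is what the gluing constructions provide \cite{glue}. We need no other information about the bulk or the K\"ahler class.

Set $\kappa=3n/2\pi$. We will prove that, uniformly for $0\le p\le M$,
\be
\label{A}
Q(p^2)=\frac\kappa2\ln\frac{M^2}{p^2+R^{-2}}+O(1).
\ee
We will also prove that the slope is exact in the limit of a wide window,
\be
\label{B}
-p\,\frac{dQ}{dp}\longrightarrow\kappa\quad\hbox{as}\quad \frac pM\to0,\;\; pR\to\infty .
\ee

The spectrum of $\Box$ is unknown, so we bound $Q$ from both sides by the method of Prager and Synge \cite{PS}. For a three-form $H$ and a two-form $\Xi$ define
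\bea
\mc U[H]&=&\|H\|^2+s^{-1}\|j-dH\|^2,\nonumber\\
\mc L[\Xi]&=&2\int j\wedge\Xi-\|d\Xi\|^2-s\|\Xi\|^2 .
\eea
Expanding the squares and integrating by parts gives
\be
\label{gap}
\mc U-\mc L=\|H+*d\Xi\|^2+s^{-1}\|j-dH-s*\Xi\|^2 .
\ee
Both terms vanish for $*\Xi_s=(\Box+s)^{-1}j$ and $H_s=-*d\Xi_s$, and there $\mc L=Q$. It follows that $\mc L[\Xi]\le Q\le\mc U[H]$ for all trial forms. Now apply (\ref{gap}) to the pair $(H,\Xi_s)$, and use $\|\Xi_s\|^2=-Q'(s)$ and the triangle inequality. The result is
\be
\label{slopebound}
\left|\sqrt{-sQ'(s)}-\frac{\|j-dH\|}{\sqrt s}\right|^2\le\mc U[H]-\mc L[\Xi].
\ee

To build trial forms, represent $c$ by its harmonic form in the K\"ahler-Einstein metric and pull it back to $K_D$. Since $c\cdot K_D=0$, this form is anti-self-dual on $D$ and $c\wedge J_D=0$. The forms
\be
\omega=\theta\wedge c,\qquad \gamma=\frac{3}{2\pi}\,c
\ee
are therefore closed away from $D$. In the metric $g_C$ they satisfy
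\be
\label{stars}
*\omega=\frac{dr}{r}\wedge\gamma,\qquad *\gamma=-r\,dr\wedge\omega ,
\ee
and for any function $u(r)$,
\be
\label{norms}
\|u\,\omega\|^2=\|u\,dr\wedge\omega\|^2=\kappa\int u^2\,\frac{dr}{r}.
\ee
We also have $\int j\wedge\gamma=-\kappa$. Using $g$ instead of $g_C$ changes the integrand in (\ref{norms}) by a relative amount $O(\lambda)$, with $\lambda=r^{-\nu}+(r/R)^\nu$. The integral $\int_1^R\lambda\,dr/r$ is $O(1)$.

The smeared source can be written as $j=dH_1$ on $U$, where $H_1$ is smooth and equals $\omega$ outside the core. Because $j$ is exact on $B$ and $H^3(U)=H^3(D)=0$, the form $H_1$ extends to a primitive of $j$ on all of $B$. The norm of a three-form is scale invariant in six dimensions. By (iii), a fixed choice of extension then has norm $O(1)$ outside $U$. This is where global triviality enters.

We can now prove (\ref{A}). Put $r_*=\min(R,1/p)$. Since $Q$ is positive and decreasing, it is enough to consider $r_*\ge2$. Let $\phi$ be a smooth function equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. For the upper bound, take $H$ to be the global primitive if $p\le1/R$, and take $H=\phi(pr)H_1$ otherwise. In both cases (\ref{norms}) gives $\|H\|^2=\kappa\ln r_*+O(1)$. The second term of $\mc U$ is zero in the first case, and of order $\int\phi'(pr)^2dr/r=O(1)$ in the second.

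For the lower bound take $\Xi=-\ln(r_*/\bar r)\,\gamma$ for $r\le r_*$, and zero elsewhere. Then
\bea
2\int j\wedge\Xi&=&2\kappa\ln r_*,\nonumber\\
\|d\Xi\|^2&=&\kappa\ln r_*+O(1),\\
s\|\Xi\|^2&=&O(s\,r_*^2)=O(1).\nonumber
\eea
Both bounds equal $\kappa\ln r_*+O(1)$, which is (\ref{A}).

For (\ref{B}) we need trial forms for which the right hand side of (\ref{gap}) is small. On the exact cone, take $H=u\,\omega$ and $\Xi=-v\,\gamma$. By (\ref{stars}) both terms of (\ref{gap}) vanish if $u=-rv'$ and $u'=-srv$. These are the equations of a massive field in two dimensions. The decaying solution, continued as a constant into the core, is
\be
\label{bessel}
u=\frac{\bar rK_1(p\bar r)}{K_1(p)},\qquad v=\frac{K_0(p\bar r)}{pK_1(p)} .
\ee
As $p\to0$ at fixed $r$ we have $u\to1$ and $-dv\to d\ln\bar r$.

It remains to correct this solution near the core. Let $*_0$ be the Hodge star of $g_0$. By (i) and (\ref{stars}), the form $H_1+*_0\,d(\ln\bar r\,\gamma)$ is square integrable on $K_D$. On a six-manifold with a conical end, the space of $L^2$ harmonic three-forms is the image of $H^3_c$ in $H^3$ \cite{HHM}, and here this is zero. The $L^2$ Hodge decomposition then shows that for every $\varepsilon>0$ there are compactly supported two-forms $\alpha$ and $\beta$ with
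\be
\label{kodaira}
\|H_1+d\alpha+*_0\,d(\ln\bar r\,\gamma+\beta)\|_{g_0}<\varepsilon .
\ee
Choose any $r_1>1$ beyond their supports, and set
\be
H=\phi(r/R)\,uH_1+d\alpha,\quad \Xi=-\phi(r/R)\,v\gamma+\beta .
\ee

Now let $p\to0$ and $pR\to\infty$. On $r\le r_1$ we have $g\to g_0$, so in the limit the first term of (\ref{gap}) is at most $\varepsilon^2$. The second term is $O(p^2\ln^2p)$ there. On $r\ge r_1$ the cutoff $\phi$ contributes an amount exponentially small in $pR$. The only other contribution comes from $g-g_C$, and it is bounded by a constant times
\be
\int_{r_1}^R\lambda^2\,(u^2+p^2r^2v^2)\frac{dr}r=O\big(r_1^{-2\nu}+(pR)^{-2\nu}\big).
\ee
Hence $\limsup(\mc U-\mc L)\le\varepsilon^2+O(r_1^{-2\nu})$. On the other hand, whatever $\varepsilon$ and $r_1$ are,
\be
\frac{\|j-dH\|^2}{s}\to\kappa\int_0^\infty yK_0(y)^2\,dy=\frac\kappa2 .
\ee
We insert these in (\ref{slopebound}) and send $\varepsilon\to0$ and $r_1\to\infty$. This gives $-sQ'(s)\to\kappa/2$, which is (\ref{B}).

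The same limit fixes the couplings of the tower. For each $t>0$ it says that
\be
\sum_k\frac{j_k^2/s}{(t+m_k^2/s)^2}=-sQ'(ts)\to\frac\kappa2\int_0^\infty\!\frac{dy}{(t+y)^2}.
\ee
By the continuity theorem for Stieltjes transforms, the weights $j_k^2/s$ placed at $y=m_k^2/s$ converge to the measure $\frac\kappa2dy$. Using (\ref{chi}), for fixed $q>1$ and $1/R\ll m\ll M$ we obtain the sum rule
\be
\label{sumrule}
\sum_{m<m_k\le qm}\chi_k^2\;\longrightarrow\;\frac{3n\,\alpha_Y}{\pi}\ln q .
\ee
The total mixing in each logarithmic interval of mass is thus not suppressed by the volume.

To summarise, (\ref{couplings}) and (\ref{A}) give (\ref{main}). By (\ref{B}), the beta function coefficients in the window $1/R\ll p\ll M$ are
\be
(b_Y+6n,\;b_2,\;b_3).
\ee
An observer below $1/R$ sees only the first logarithm in (\ref{main}) vary, and infers that $\Delta$ vanishes at
\be
\label{MX}
M_X\simeq M\,(R/a)^{6n/b}.
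\ee
For $b=6n$, as in the MSSM with $n=2$, this is $MR/a$. It becomes the winding scale of \cite{CP} when $a$ is of order the string length. In exactly this case the slope of $\Delta$ doubles at $1/R$, and in the MSSM $b_Y$ goes from 11 to 23. The true $\Delta$ then reaches zero, up to an ordinary threshold, already at $M$. For example, with $M_X=2\times10^{16}$ GeV and $M=10^{15}$ GeV, the MSSM running stops being valid near $5\times10^{13}$ GeV.

\section{Warped throats}

We next place the GUT in the background
\be
ds^2=h^{-1/2}dx^2+h^{1/2}ds_6^2,
\ee
where $h$ is sourced by D3-branes, the dilaton is constant and there is no three-form flux. The trace argument of Section II is unchanged. It applies also to strings ending on the D3-branes, so these drop out of $\Delta$ however many there are. The new issue is that the background $F_5$ can mix $C_4$ with the metric.

At zero momentum there is no such mixing. For constant $F$ take $\delta F_5=(1+*)\frac{F}{2\pi}\wedge H$, with $dH=j$ and $d*_6H=0$. The Hodge star on forms with two external and three internal legs does not depend on $h$, so this solves the five-form equation. The linearised stress tensor contracts four indices of $\delta F_5$ with the background $F_5$. The latter has either four external legs or none, so the two share at most three indices and the metric is not sourced. Therefore $Q(0)$ is independent of the warp factor and keeps the value $\kappa\ln(R/a)+O(1)$.

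At nonzero momentum we specialise to a throat with $h=h(r)$ over the Calabi metric \cite{Calabi},
\be
ds_6^2=\frac{dr^2}{f}+r^2f\eta^2+r^2ds_D^2,\qquad f=1-\frac{a^6}{r^6}.
\ee
The brane sits at $r=a$, and the throat joins the bulk at $r=R$. For transverse $A=A_\mu dx^\mu$ take
\be
\delta F_5=\frac1{2\pi}(1+*)\,d\big(u(r)A\big)\wedge\omega .
\ee
This is the vector mode dual to a baryonic current \cite{baryon}. Its terms have two or three legs along the link. The background $F_5$ now has five legs along the link or none, so again no four indices are shared and the mode decouples. The source $F\wedge j$ imposes $u(a)=1$. Evaluating the norms as in (\ref{norms}) gives $Q=\kappa E$, with
\be
\label{E}
E(s)=\min_u\Big\{\int_a^R\!\Big(\frac{u^2}{rf}+\frac{u'^2}{s\,rh}\Big)dr+e(s)u(R)^2\Big\}.
\ee
The first term is cut off a string length from the brane.

The function $e(s)$ is the response of everything else to the boundary value $u(R)A_\mu$. We assume that the closed string background is stable and ghost free. Then $e$ and $E$ have K\"all\'en-Lehmann representations of the form (\ref{Q}), and in particular $0\le e(s)\le e(0)$. The zero momentum result gives $e(0)=O(1)$. Nothing more about the bulk is needed.

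Define $d\rho=dr/rf$ and $z(r)=\int_a^r r'h\,dr'$. The integral in (\ref{E}) becomes $\int u^2d\rho+s^{-1}\int(\partial_zu)^2dz$, and $E(0)=\int d\rho+e(0)$. For any radius $r_1$ put $z_1=z(r_1)$ and $\ell_1=\ln(R/r_1)$, and use the trial function $u=1-(1-t)\min(z/z_1,1)$ with $0\le t\le1$. Since $u^2\le1$ everywhere and $u=t$ beyond $r_1$,
\be
E(s)\le E(0)-(1-t^2)\ell_1+\frac{(1-t)^2}{sz_1}.
\ee
Minimising over $t$ gives, for every radial warp factor,
\be
\label{general}
E(0)-E(s)\ge\frac{s\,z_1\ell_1^2}{1+s\,z_1\ell_1},\qquad -E'(0)\ge z_1\ell_1^2 .
\ee
A large threshold therefore cannot stay constant up to the local scale. It is being undone by the time $s\sim1/z_1\ell_1$.

For a long AdS throat we can find $E$ itself. Suppose that $h$ lies between two fixed multiples of $L^4/r^4$ for $a\le r\le R$. This holds if $R\sim L$ and the D3-branes are spread over a shell at a fixed multiple of $a$. Define
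\be
\ell=\ln\frac Ra,\qquad M^2=\frac1{2z(R)},\qquad m_*^2=\frac{2M^2}{\ell}.
\ee
Then $M\simeq a/L^2$ is the redshifted Kaluza-Klein scale of the GUT brane. We claim that, uniformly for $0\le s\le M^2$,
\be
\label{pole}
E(s)=\frac{\ell}{1+s/m_*^2}+O(1).
\ee

To prove this, put $\xi=z/z(R)$ and $y=sz(R)\le\frac12$. The condition on $h$ gives $1-\xi=O(a^2/r^2)$, so
\be
\label{moments}
\int d\rho=\ell+O(1),\qquad\int\sqrt{1-\xi}\;d\rho=O(1).
\ee
The trial function $u=t+(1-t)(1-\xi)$ shows that
\be
\label{upper}
E\le t^2\ell+\frac{(1-t)^2}{y}+O(1),\qquad 0\le t\le1 .
\ee
Conversely let $u$ be the minimiser. It takes values in $[0,1]$, since truncating it to this range cannot increase (\ref{E}). Set $t=u(R)$ and $I=\int_0^1(\partial_\xi u)^2d\xi$. The Cauchy-Schwarz inequality gives $I\ge(1-t)^2$ and $|u-t|\le\sqrt{I(1-\xi)}$. From (\ref{upper}) at $t=0$ we have $I/y\le1/y+O(1)$, so $I=O(1)$. Then (\ref{moments}) yields $\int u^2d\rho\ge t^2\ell-O(1)$, and
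\be
E\ge t^2\ell+\frac{(1-t)^2}{y}-O(1).
\ee
The minimum over $t$ of $t^2\ell+(1-t)^2/y$ is $\ell/(1+y\ell)$, and $y\ell=s/m_*^2$. This proves (\ref{pole}).

The warped counterpart of (\ref{main}) is therefore
\be
\label{mainwarp}
16\pi^2\Delta=b\ln\frac{M^2}{p^2}+\frac{12\,n\,\ell}{1+p^2/m_*^2}+O(1).
\ee
At low momentum we again find (\ref{MX}). For $b=6n$ this gives $M_X\simeq R/L^2$, whatever the depth of the throat. For $\Delta$ this confirms the expectation of \cite{CP} that the cutoff is a bulk scale. It also shows that the throat does not alter the coefficient of the logarithm.

The spectrum behind the logarithm is, however, quite different. By (\ref{pole}) and the continuity theorem, as $\ell\to\infty$ all but a vanishing fraction of the spectral weight sits at $m_*$, which is below $M$ by the factor $\sqrt{2/\ell}$. The logarithm and the light mode are both known features of a gauge field in a slice of AdS \cite{RS}. What we find here is that hypercharge flux forces such a field to be present and fixes its coupling. Its total mixing with hypercharge is $\chi^2\simeq3n\alpha_Y\ell/\pi$. The corresponding zero of $g_Y^{-2}(p)$ describes a $Z'$ with $m_{Z'}^2\simeq m_*^2/(1-\chi^2)$.

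These vectors contribute to the oblique parameter $Y$ of \cite{BPRS},
\be
\label{Y}
Y=-\frac{g_Y^2m_W^2}{2\pi}\,Q'(0)\ \ge\ \frac{3n\alpha_Y}{\pi}\,m_W^2\,z_1\ell_1^2 ,
\ee
where we used (\ref{general}). In the AdS throat, the choice $r_1=a\sqrt\ell$ gives
\be
Y\ge\frac{3n\alpha_Y}{2\pi}\,\ell^2\,\frac{m_W^2}{M^2}\,\big(1-o(1)\big).
\ee

As a one-loop estimate take $n=2$, $\alpha_Y\simeq0.01$ and $\ell\simeq\ln(M_X/M)\simeq28$, appropriate to $M$ near 10 TeV. Then $\chi^2\simeq0.5$, $m_{Z'}\simeq0.4M$ and $Y\gtrsim7\,m_W^2/M^2$. A limit $Y\lesssim10^{-3}$, the level of the LEP data \cite{BPRS}, requires $M\gtrsim7$ TeV. A limit of $10^{-4}$ would require $M\gtrsim20$ TeV. In the geometric regime the local string scale is higher still. This constraint does not rely on baryon number violation, and it arises from the same exchange that raises the unification scale.

\section{Conclusions}

In local IIB GUTs the enhanced unification scale comes from the mixing of hypercharge with massive modes of $C_4$, and it is accompanied by a real change in the running. With an unwarped bulk these modes raise $b_Y$ by $6n$ above the bulk Kaluza-Klein scale, with couplings obeying the sum rule (\ref{sumrule}). In an AdS throat the same total weight collects in a light $Z'$. High scale unification survives in the throat, but a string scale near 1 TeV does not.

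We have not determined the $O(1)$ constants, nor the momentum independent part of $g_2^{-2}-g_3^{-2}$, which decides whether all three couplings meet. We have also neglected the backreaction of the GUT and flavour branes, which is of higher order in $g_s$ but may matter when $g_s\ell$ is not small. Throats with three-form flux and F-theory backgrounds with strongly varying dilaton lie outside our derivation.

\end{document}
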